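# Instantons on Calabi's Ricci-flat manifolds: the full spectrum and a non-abelian classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fowdar constructed circle-invariant abelian instantons on $\mathcal O_{\mathbb P^2}(-3)$ from the $k$-th eigenspace of $\mathbb P^2$ when $k\equiv0,1\pmod 3$. We show that every eigenspace occurs, over every Kähler–Einstein Fano manifold, and we determine all invariant abelian instantons. We then classify, for every compact connected gauge group, the invariant instantons asymptotic to the abelian instanton of an eigenfunction $\phi$. They correspond to holomorphic functions on $\{\phi>0\}$ and $\{\phi<0\}$. On $\mathbb C^n$ and $\mathcal O_{\mathbb P^{n-1}}(-n)$ this gives, for every $k\ge1$, infinite-dimensional families of instantons with any prescribed compact connected semisimple holonomy group.

## 1. Introduction

### Setting

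Let $n\ge2$, and let $M$ be a compact connected Kähler manifold of complex dimension $n-1$ with $\operatorname{Ric}=2n\,g_M$. We consider two spaces $X$:

* the canonical bundle $K_M$ with Calabi's complete Ricci-flat metric [Ca], where we put $\delta=1$;
* Euclidean $\mathbb C^n$, where we put $M=\mathbb P^{n-1}$ and $\delta=0$.

The circle acts by scalar multiplication. Its fixed set $X_0=\{r=\delta\}$ is the zero section or the origin. Off $X_0$ there is a projection $\pi$ to $M$, and, up to scale,
$$g=W^{-1}dr^2+Wr^2\theta^2+r^2g_M,\qquad \omega=r\,dr\wedge\theta+r^2\omega_M,$$
where $W=1-\delta r^{-2n}$ and $d\theta=2\omega_M$. On $K_M$, the function $r^{2n}-1$ is the squared fibre norm.

We write $d^c=i(\bar\partial-\partial)$ and $\Delta=\Lambda dd^c$. An *instanton* is a connection $A$ with $F_A$ of type $(1,1)$ and $\Lambda F_A=0$. *Invariant* always means circle-invariant.

Write the positive eigenvalues of $-\Delta_M$ as $\mu=4k(k+n-1)$ with $k>0$ real. For $\mathbb P^{n-1}$, the values of $k$ are the positive integers. Put $R_k=r^{2k}$ on $\mathbb C^n$, and on $K_M$ put
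$$R_k=r^{2k}\,{}_2F_1\Big(-\frac kn,\frac{1-k}n;1;1-r^{-2n}\Big).\tag{1}$$

### Previous results

Fowdar [F, Theorem 1.1] constructed invariant abelian instantons on $\mathbb C^3$ for all $k\ge1$, and on $\mathcal O_{\mathbb P^2}(-3)$ for $k\equiv0,1\pmod3$. He expected no complete solutions for $k\equiv2$, left open whether his solutions are exhaustive, and found no new non-abelian examples.

Decaying closed and coclosed 2-forms on asymptotically conical Calabi–Yau 3-folds are described in [FHN, Theorem 5.12]. Correa [Co] studies radial abelian solutions over flag manifolds. Separation of variables for the scalar Laplacian on resolved cones is familiar in physics; see for example [KK].

In the non-abelian case, Paccetti Correia [P] constructed families of instantons on resolved cones. Stein [S] classified $SU(2)^2$-invariant instantons with decaying curvature on $K_{\mathbb P^1\times\mathbb P^1}$. The existence theorems of [B, NR, Z] start from a suitable asymptotic model or approximate solution, and Li [L] used this method to construct a singular instanton on $\mathbb C^3$. I know of no earlier classification of non-abelian instantons asymptotic to Fowdar's solutions with $k\geq1$, whose curvature does not decay.

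### Results

Since $X$ is simply connected, a $U(1)$ connection is determined up to gauge by its curvature $i\Phi$. Every closed real form $\Phi$ with $[\Phi]/2\pi$ integral occurs. The next theorem therefore describes all invariant abelian instantons.

**Theorem A.** *The invariant closed real $(1,1)$-forms on $X$ with $\Lambda\Phi=0$ are exactly*
$$\Phi=\pi^*\eta+c\,d(r^{2-2n}\theta)+dd^c\sum_kR_k\phi_k .\tag{2}$$
*Here $\eta$ is a real primitive harmonic $(1,1)$-form on $M$ and $c\in\mathbb R$; on $\mathbb C^n$ these two terms are absent. The $\phi_k$ are arbitrary real elements of the eigenspaces of $M$ such that $\sum R_k(r)^2\|\phi_k\|_{L^2}^2<\infty$ for every $r$. These data are determined by $\Phi$.*

*For $d>0$, we have $|\Phi|=O(r^{d-2})$ if and only if $\phi_k=0$ whenever $2k>d$. We have $\Phi\in L^2$ if and only if $\eta$ and all $\phi_k$ vanish.*

In particular, every $k$ occurs on $\mathcal O_{\mathbb P^2}(-3)$, contrary to the expectation in [F]. The $k$-th family is parametrised by harmonic polynomials of bidegree $(k,k)$. Its dimension is $\binom{k+2}2^2-\binom{k+1}2^2=(k+1)^3$, which corrects the value $4(k+1)^3$ in [F].

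Our main result is non-abelian. Fix a compact connected group $G\subset U(N)$, an element $\xi\in i\mathfrak g$, and a real eigenfunction $\phi\neq0$ with parameter $k>0$. Set
$$h=R_k\phi,\qquad A_\infty=i\xi\,d^ch .$$
Let $\nabla$ be the Levi-Civita connection coupled to $A_\infty$.

**Definition.** A *framed instanton* consists of:

* a principal $G$-bundle on $X$, with a lift of the circle action that is trivial over $X_0$;
* an invariant instanton $A$ on it;
* an invariant trivialisation outside a compact set in which, for some $\epsilon>0$ and all $j\ge0$,
$$|\nabla^j(A-A_\infty)|=O(r^{-1-\epsilon-j}).\tag{3}$$

Two framed instantons are *equivalent* if some isomorphism of the connections tends to $1$ at infinity in the framings. Let $\mathcal M$ be the set of equivalence classes.

Decompose $\mathfrak g^{\mathbb C}=\bigoplus\mathfrak g_\lambda$ into eigenspaces of $\operatorname{ad}\xi$, and put $\mathfrak n_\pm=\bigoplus_{\pm\lambda>0}\mathfrak g_\lambda$. Put $M_\pm=\{\pm\phi>0\}$ and choose points $x_\pm\in M_\pm$. Let $\mathcal A_\pm$ be the space of holomorphic functions on $M_\pm$ that vanish at $x_\pm$ and extend smoothly to $M$.

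For $f=(f_+,f_-)$ with $f_\pm\in\mathcal A_\pm\otimes\mathfrak n_\pm$, choose smooth $\mathfrak n_\pm$-valued extensions to $M$ and put
$$\beta=e^{-f_+}\bar\partial e^{f_+}+e^{-f_-}\bar\partial e^{f_-}.\tag{4}$$
By Lemma 3 below, $\bar\partial+\beta$ defines a holomorphic $G^{\mathbb C}$-bundle $V_\beta$ on $M$ whose isomorphism class depends only on $f$.

**Theorem B.**

1. *On $K_M$ there is a bijection*
$$(\mathcal A_+\otimes\mathfrak n_+)\oplus(\mathcal A_-\otimes\mathfrak n_-)\longrightarrow\mathcal M,\qquad f\mapsto[A_f],$$
*taking $0$ to $[A_\infty]$. On $\mathbb C^n$ the same holds with the domain restricted to those $f$ for which $V_\beta$ is holomorphically trivial. This includes all $f$ with $f_+=0$ or $f_-=0$.*
2. *The representatives satisfy $|\nabla^j(A_f-A_\infty)|=O(r^{1-2n-j})$ for all $j$. In particular, $|F_{A_f}-F_{A_\infty}|=O(r^{-2n})$.*
3. *$A_f$ and $A_{f'}$ are isomorphic as unframed connections if and only if $f'=\operatorname{Ad}_lf$ for some $l\in G$ commuting with $\xi$.*
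4. *If $G=SU(2)$ and $f\ne0$, then $A_f$ has holonomy $SU(2)$. If $G$ is semisimple, $\xi$ is regular, $f_-=0$, and the values of $f_+$ on $M_+$ generate the Lie algebra $\mathfrak n_+$, then $A_f$ has holonomy $G$.*

**Corollary C.** *Let $X$ be $\mathbb C^n$ or $\mathcal O_{\mathbb P^{n-1}}(-n)$, let $k\ge1$ be an integer, and let $G$ be compact, connected and semisimple of rank $m\geq1$. Every linearly independent $m$-tuple of complex polynomials in $n-1$ variables without constant term gives a smooth invariant instanton on $X$ with holonomy $G$ and*
$$\max_{r=\rho}|F_A|\asymp\rho^{2k-2}.$$
*Two tuples give isomorphic instantons only if they differ by multiplying each polynomial by a constant of modulus one.*

Theorem A is elementary. Theorem B adapts the idea of radial scattering from monopole theory [J], and its statement is modelled on the Malgrange–Sibuya classification of irregular connections by Stokes data. The existence step uses the standard exhaustion by Donaldson's Dirichlet problem, as in [NR, L].

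**Notation.** Let $K$ be the generator of the circle action with $\theta(K)=1$. Then $E=-JK=rW\partial_r$ is a positive constant multiple of the Euler field, and $Z=E+iK$ has type $(0,1)$. We have $|K|\le r$. The *end* is a region $\{r>r_0\}$ with $r_0$ large. Since $M$ is Fano, $H^{0,1}(M)=0$.

## 2. Abelian instantons

On invariant functions,
$$\Delta u=r^{1-2n}\partial_r(r^{2n-1}W\partial_ru)+r^{-2}\Delta_Mu .\tag{5}$$
Thus $R(r)\phi$ is harmonic exactly when $\kappa=ER$ satisfies
$$(r^{2n-2}\kappa)'=\mu r^{2n-3}R.\tag{6}$$

**Lemma 1.** *Up to scale, $R=R_k$ is the only solution of (6) that is bounded near $X_0$, and $R\phi$ is smooth on $X$. Both $R$ and $\kappa$ are positive for $r>\delta$. For some $c_k>0$,*
$$R\sim c_kr^{2k},\qquad \kappa\sim2kc_kr^{2k},\qquad E^jR=O(r^{2k})\quad(j\geq0).$$

*Proof.* On $\mathbb C^n$ the solutions are spanned by $r^{2k}$ and $r^{2-2n-2k}$, and $r^{2k}\phi$ is a polynomial.

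On $K_M$, the substitution $z=r^{2n}$ turns (6) into
$$z(z-1)R_{zz}+\Big(\big(2-\tfrac1n\big)z-\big(1-\tfrac1n\big)\Big)R_z-\frac{k(k+n-1)}{n^2}R=0 .$$
Both exponents at $z=1$ are zero. The bounded solution is ${}_2F_1(-\frac kn,\frac{k+n-1}n;1;1-z)$, and a second solution has a logarithmic singularity. Pfaff's transformation gives (1). This is a smooth function of $z\in[1,\infty)$, hence smooth on $X$.

Gauss's summation formula gives
$$c_k=\frac{\Gamma(1+\frac{2k-1}n)}{\Gamma(1+\frac kn)\,\Gamma(1+\frac{k-1}n)}>0 .$$
Since $R(1)=1$ and $\kappa(1)=0$, integrating (6) proves positivity and the asymptotics of $\kappa$. The higher estimates follow from $r\kappa'=\mu R-(2n-2)\kappa$. ∎

*Proof of Theorem A.* On $K_M$, the form
$$\Phi_0=d(r^{2-2n}\theta)=r^{-2n}\big((2-2n)\omega+2nr^2\pi^*\omega_M\big)$$
is smooth, primitive and of type $(1,1)$, and it restricts to $2\omega_M$ on $X_0$. The form $\pi^*\eta$ is also primitive. Since each $R_k$ is increasing, the series in (2) converges in $L^2_{\rm loc}$. Its terms are harmonic, so it converges smoothly. Hence every form (2) is a solution.

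Conversely, let $\Phi$ be any invariant closed real $(1,1)$-form. Then $\iota_K\Phi=-d\psi$ for an invariant function $\psi$ vanishing on $X_0$. A suitable constant multiple $u$ of the function $p\mapsto\int_0^1\psi(tp)\,dt/t$ is smooth and invariant, and satisfies $Eu=\psi$.

Since $\iota_Kdd^cu=-d(Eu)$, the closed $(1,1)$-form $\Phi-dd^cu$ is annihilated by $\iota_K$, and hence by $\iota_E$. It is therefore invariant under the dilations $p\mapsto tp$. Letting $t\to0$ shows that it is the pullback of its restriction to $X_0$.

On $\mathbb C^n$ this pullback is zero. On $K_M$, apply the same argument to $\Phi_0$, and use Hodge theory and the $dd^c$-lemma on $M$. We obtain
$$\Phi=\pi^*\eta+c\Phi_0+dd^cu$$
for a new invariant function $u$.

If $\Lambda\Phi=0$, then $u$ is harmonic. Expand $u(r,\cdot)$ in eigenfunctions. The coefficients are bounded near $X_0$, so (5) and Lemma 1 give $u=\mathrm{const}+\sum R_k\phi_k$. Parseval's identity gives the summability condition.

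The class $[\Phi]$ determines $\eta$ and $c$. The function $\psi=cr^{2-2n}+\sum\kappa_k\phi_k+\mathrm{const}$ determines the $\phi_k$. Also $|\Phi|\ge r^{-1}|d\psi|$, so for each $k$,
$$\int_M|\Phi|^2(r,\cdot)\ge\mu r^{-4}\kappa_k^2\|\phi_k\|_{L^2}^2.\tag{7}$$
The growth and $L^2$ statements follow from (7), Lemma 1, and
$$|dd^c(R_k\phi_k)|=O(r^{2k-2}),\qquad|\pi^*\eta|=r^{-2}|\eta|,\qquad|\Phi_0|=O(r^{-2n}).\qquad∎$$

## 3. Stokes forms

From now on $R=R_k$. A $G$-connection is determined by its $\bar\partial$-operator. For a complex gauge transformation $\gamma$, let $\gamma\cdot A$ be the connection with operator $\gamma\circ\bar\partial_A\circ\gamma^{-1}$. In particular,
$$\bar\partial_{A_\infty}=e^{h\xi}\circ\bar\partial\circ e^{-h\xi}=\bar\partial-\xi\,\bar\partial h .$$
A subscript $\lambda$ denotes the component of $\xi$-weight $\lambda$. A subscript $\perp$ denotes the sum of the components with $\lambda\neq0$.

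A tensor on the end is *rapidly decreasing* if it and all its derivatives are $O(r^{-p})$ for every $p$. It makes no difference whether the derivatives are coupled to $A_\infty$, since $A_\infty$ and its derivatives grow polynomially.

Kähler–Einstein metrics are real analytic, so $\phi$ is real analytic. By the strong maximum principle, $\phi$ takes both signs near each of its zeros. Thus $\overline{M_\pm}=\{\pm\phi\ge0\}$.

**Lemma 2.** *Let $\lambda\ne0$. If a smooth tensor $v$ on $M$ vanishes on $\{\lambda\phi>0\}$, then $e^{\lambda h}v$ is rapidly decreasing.*

*Proof.* The tensor $v$ vanishes to infinite order on $\phi^{-1}(0)$. The Łojasiewicz inequality states that $\operatorname{dist}(x,\phi^{-1}(0))^a\le C|\phi(x)|$ for some $a>0$. Hence every derivative of $v$ is $O(|\phi|^p)$ for every $p$. On the support of $v$,
$$|\phi|^pe^{\lambda h}=|\phi|^pe^{-|\lambda\phi|R}\le C_pR^{-p}.$$
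Differentiating $e^{\lambda h}$ costs only powers of $r$. ∎

Call a $\mathfrak g^{\mathbb C}$-valued tensor $v$ on $M$ *subdominant* if $v_\lambda(x)=0$ whenever $\lambda\phi(x)\ge0$. Equivalently, $v=v_++v_-$, where $v_\pm$ is $\mathfrak n_\pm$-valued and vanishes on $\overline{M_\pm}$.

A *Stokes form* is a smooth subdominant $(0,1)$-form $\beta$ with $\bar\partial\beta+\beta\wedge\beta=0$. Two Stokes forms are *equivalent* if their operators $\bar\partial+\beta$ are conjugate by $e^u$ for a smooth subdominant function $u$.

**Lemma 3.** *Formula (4) gives a bijection from $(\mathcal A_+\otimes\mathfrak n_+)\oplus(\mathcal A_-\otimes\mathfrak n_-)$ to the set of equivalence classes of Stokes forms.*

*Proof.* At each point one of $\beta_\pm$ vanishes. So $\beta$ is integrable if and only if both $\beta_+$ and $\beta_-$ are. In particular, (4) is a Stokes form.

Given a Stokes form, the nonzero component of $\beta_\pm$ with smallest $|\lambda|$ is $\bar\partial$-closed. It therefore equals $\bar\partial v$ for a $\mathfrak g_\lambda$-valued function $v$. Conjugating $\bar\partial+\beta_\pm$ by $e^v$ removes this component and otherwise changes only components with larger $|\lambda|$.

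After finitely many steps we obtain $\beta_\pm=\nu_\pm^{-1}\bar\partial\nu_\pm$ with $\nu_\pm:M\to\exp\mathfrak n_\pm$. Holomorphic functions on $M$ are constant, so $\nu_\pm$ is unique once we require $\nu_\pm(x_\pm)=1$. It is holomorphic on $M_\pm$. Put $f_\pm=\log\nu_\pm|_{M_\pm}$.

Conjugation by $e^u=e^{u_+}e^{u_-}$ replaces $\nu_\pm$ by $\nu_\pm e^{-u_\pm}$. These are exactly the changes that preserve $\nu_\pm|_{M_\pm}$. ∎

**Lemma 4.**

(a) *If $\bar\partial+\alpha$ is invariant and integrable and $\alpha(Z)=0$, then $\mathcal L_E\alpha=0$. On the end, such an $\alpha$ is pulled back from $M$.*

(b) *The holomorphic $G^{\mathbb C}$-bundle of a framed instanton is equivariantly isomorphic to the pullback of its restriction to $X_0$.*

(c) *An equivariant holomorphic isomorphism over the end between two bundles pulled back from $X_0$ extends over $X$.*

*Proof.* (a) The operator $\mathcal L_Z$ preserves types. Hence
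$$\mathcal L_E\alpha=\mathcal L_Z\alpha=\iota_Z\bar\partial\alpha=-\iota_Z(\alpha\wedge\alpha)=0 .$$
Also $\alpha(E)=\alpha(K)=0$, because $\alpha$ has type $(0,1)$.

(b) Parallel transport along rays identifies the bundle smoothly and equivariantly with the pullback. In frames pulled back from $X_0$, write $\bar\partial_A=\bar\partial+\alpha$. Then $\alpha(Z)$ is a globally defined invariant section of the complex adjoint bundle, and it vanishes on $X_0$.

Solve $E\gamma=\gamma\,\alpha(Z)$ with $\gamma=1$ on $X_0$. Along the ray $t\mapsto tp$, $0\le t\le1$, the coefficient of this equation is a constant multiple of $\alpha(Z)(tp)/t$, which is smooth in $(t,p)$. So $\gamma$ is smooth and invariant.

After applying $\gamma$ we have $\alpha(Z)=0$. By (a), $\alpha$ is dilation-invariant, and hence pulled back from $X_0$.

(c) The isomorphism is annihilated by $K$ and $Z$, so it descends to $M$. On $K_M$ it then extends by pullback. On $\mathbb C^n$ it is a holomorphic map $M\to G^{\mathbb C}$, hence constant. ∎

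## 4. From Stokes forms to instantons

### 4.1 Analytic preliminaries

Put $\Upsilon(x)=(1-e^{-\operatorname{ad}x})/\operatorname{ad}x$, so that $e^{-x}de^x=\Upsilon(x)dx$. Let $B$ be a unitary connection with curvature of type $(1,1)$, let $s$ be Hermitian, and let $A=e^s\cdot B$. Then
$$e^{-s}F_Ae^s=F_B+2\bar\partial_B\big(\Upsilon(2s)\partial_Bs\big).\tag{8}$$
Suppose $A$ is an instanton. Applying $i\Lambda\bar\partial$ to the identity $2\operatorname{tr}(s\Upsilon(2s)\partial_Bs)=\partial|s|^2$ gives
$$\tfrac12\Delta|s|^2=2\langle\Upsilon(2s)\partial_Bs,\partial_Bs\rangle+\operatorname{tr}(s\,i\Lambda F_B).\tag{9}$$

In an eigenbasis of $s$, the operator $\Upsilon(2s)$ multiplies each matrix entry by a positive number, which is $1$ on the diagonal. So the first term on the right of (9) is nonnegative. Where $s\neq0$, it is at least $|d|s||^2$ by Cauchy–Schwarz. Therefore
$$\Delta|s|\ge-|\Lambda F_B|\qquad\text{where }s\ne0.\tag{10}$$

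Since $\Upsilon(2s)$ is invertible, (8) and the Kähler identities also put the instanton equation in the form
$$\Delta_Bs=Q(s)(\nabla_Bs,\nabla_Bs)+Q_0(s)\Lambda F_B.\tag{11}$$
Here $\Delta_B=-\nabla_B^*\nabla_B$, the map $Q(s)$ is bilinear, and $Q_0(s)$ is linear. Both are smooth in $s$ and are built only from the Lie bracket and the Kähler structure.

**Lemma 5.** *Two framed instantons are equivalent if some isomorphism of their holomorphic $G^{\mathbb C}$-bundles tends to $1$ at infinity.*

*Proof.* Write the isomorphism as $ue^s$, with $u$ an isomorphism of $G$-bundles and $s$ Hermitian. By (9), $|s|^2$ is subharmonic. It tends to zero at infinity, so $s=0$. ∎

We also use a standard small-oscillation estimate.

**Lemma 6.** *Give the closed unit ball a metric from a uniformly positive, $C^\infty$-bounded family. Let a smooth vector-valued function $u$ solve $\Delta u=P(x,u,du)$. Assume that $P$ is a polynomial of degree at most two in $du$, with $C^\infty$-bounded coefficients. There is $\epsilon_0>0$ such that, if $\operatorname{osc}u\le\epsilon_0$, all derivatives of $u$ are bounded on the half ball. Both $\epsilon_0$ and these bounds depend only on the assumed bounds.*

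*Proof.* We have $|P|\le C_0(1+|du|^2)$. Let $x_0$ maximise $(1-|x|)|du(x)|$, and put $L=|du(x_0)|$. Suppose the maximum is at least $2$. Then $L\geq2$, and $|du|\le2L$ on the ball of radius $1/L$ about $x_0$.

For $0<\vartheta\le1$, the linear gradient estimate on the ball of radius $\vartheta/L$ gives
$$L\le C(\epsilon_0/\vartheta+5C_0\vartheta)L .$$
This is impossible if first $\vartheta$ and then $\epsilon_0$ are chosen small. So $du$ is bounded in the interior. The $W^{2,p}$ and Schauder estimates give the higher bounds. ∎

### 4.2 Existence

Let $\beta$ be a Stokes form. If $X=\mathbb C^n$, assume that $V_\beta$ is holomorphically trivial. In either case $\pi^*V_\beta$ extends to an equivariant holomorphic bundle $\mathcal P_\beta$ on $X$ that is pulled back from $X_0$.

On the end, change the trivialisation by $e^{h\xi}$. The operator $\bar\partial+\beta$ becomes
$$\bar\partial_{A_\infty}+\sum_\lambda e^{\lambda h}\beta_\lambda .$$
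We take this trivialisation as the framing. It defines an invariant reduction to $G$ on the end. This differs from a reduction pulled back from $X_0$ by the exponential of an invariant Hermitian section. Cutting off that section gives an invariant reduction over $X$ that agrees with the framing for large $r$.

Let $B$ be its Chern connection. By Lemma 2, $B-A_\infty$ is rapidly decreasing. Hence so is $\Lambda F_B$.

**Proposition 7.** *There is a smooth invariant $i\mathfrak g$-valued section $s$ with $|s|=O(r^{2-2n})$ such that $A_\beta=e^s\cdot B$ is an instanton.*

*Proof.* We use Donaldson's theorem [D, Theorem 1]: a holomorphic vector bundle over a compact connected Kähler manifold with nonempty boundary has a unique Hermitian metric with $\Lambda F=0$ and given boundary values.

Apply it to the associated rank $N$ bundle on $X_\rho=\{r\le\rho\}$, for $\rho$ large. We obtain a Hermitian section $s_\rho$, zero on the boundary, such that $e^{s_\rho}\cdot B$ is an instanton. It is invariant by uniqueness.

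To see that $s_\rho$ lies in $i\mathfrak g$, use Mostow's decomposition [M]. Every positive Hermitian matrix is, uniquely and smoothly, of the form $e^{s'}e^{2\sigma}e^{s'}$, with $s'\in i\mathfrak g$ and $\sigma$ Hermitian and orthogonal to $i\mathfrak g$. Decompose $e^{2s_\rho}$ in this way. Then $B'=e^{s'}\cdot B$ is a $G$-connection, $e^\sigma\cdot B'$ is an instanton, and $\operatorname{tr}(\sigma\,i\Lambda F_{B'})=0$. By (9), $|\sigma|^2$ is subharmonic. It vanishes on the boundary, so $\sigma=0$.

Put $v=r^{2-2n}$ on $K_M$ and $v=(1+r^2)^{1-n}$ on $\mathbb C^n$. Then $-\Delta v$ equals $4n(n-1)r^{-4n}$ and $4n(n-1)(1+r^2)^{-n-1}$, respectively. So $|\Lambda F_B|<-C\Delta v$ for some $C$. By (10) and the maximum principle, $|s_\rho|\le Cv$ for all $\rho$.

For $\rho'>\rho$, write $e^{2s_{\rho'}}=e^{s_\rho}e^{2\sigma}e^{s_\rho}$ on $X_\rho$, with $\sigma$ Hermitian. By (9) with background $e^{s_\rho}\cdot B$, the function $|\sigma|^2$ is subharmonic. On the boundary $\sigma=s_{\rho'}$, so $|\sigma|\le C\rho^{2-2n}$ throughout $X_\rho$.

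Hence $s_\rho$ converges locally uniformly as $\rho\to\infty$. Lemma 6, applied to (11) on small balls, shows that the convergence is smooth. ∎

### 4.3 Asymptotics

**Proposition 8.** *On the end, $s_\perp$ is rapidly decreasing and $|\nabla^js_0|=O(r^{2-2n-j})$. Consequently $|\nabla^j(A_\beta-A_\infty)|=O(r^{1-2n-j})$.*

*Proof. Step 1: polynomial bounds.* In the framing, the $j$-th Levi-Civita derivative of $B$ is $O(r^{2k-1-j})$. Apply Lemma 6 to (11) on balls of radius $r^{-2k}$, rescaled to unit size. It shows that each derivative of $s$ grows at most polynomially. Thus
$$\Delta_{A_\infty}s=Q(s)(\nabla s,\nabla s)+\mathcal E,\tag{12}$$
with $\mathcal E$ rapidly decreasing.

*Step 2: a differential inequality.* The connection $\nabla$ preserves weights. Since $\mathfrak g_0$ is a subalgebra, $Q(s_0)(\nabla s_0,\nabla s_0)$ lies in $\mathfrak g_0$. Hence
$$|Q(s)(\nabla s,\nabla s)_\perp|\le C\big(|s_\perp||\nabla s|^2+|\nabla s||\nabla s_\perp|\big).$$
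For large $r$, where $|s|$ is small, (12) therefore gives
$$\Delta|s_\perp|^2\ge|\nabla s_\perp|^2-C_1|\nabla s|^2|s_\perp|^2-2|\mathcal E|,\qquad\Delta|s|^2\ge|\nabla s|^2-2|\mathcal E|.$$
Put $C_2=2C_1+1$ and $q=(1+C_2|s|^2)|s_\perp|^2$. For large $r$,
$$\begin{aligned}\Delta q&\ge|\nabla s_\perp|^2+|\nabla s|^2|s_\perp|^2-8C_2|s||\nabla s||s_\perp||\nabla s_\perp|-C|\mathcal E|\\&\ge\tfrac12|\nabla s_\perp|^2-C|\mathcal E|.\end{aligned}$$

For any invariant $\mathfrak g_\lambda$-valued function $u$,
$$\nabla_Ku=[A_\infty(K),u]=i\lambda\kappa\phi\,u.\tag{13}$$
Using $|K|\le r$ and Lemma 1, we obtain a constant $c>0$ such that
$$(\Delta-cr^{4k-2}\phi^2)\,q\ge-C|\mathcal E|.\tag{14}$$

*Step 3: a barrier across the nodal set.* Let $\varphi_L>0$ be the ground state of $-\Delta_M+L\phi^2$, with eigenvalue $m(L)$. We claim that $m(L)\to\infty$ as $L\to\infty$. Otherwise, by Rellich's theorem, a sequence of normalised ground states would converge in $L^2$ to a unit vector supported in $\phi^{-1}(0)$. This set has measure zero, a contradiction.

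Given $p>0$, choose $L$ with $m(L)\ge p^2+1$, and put $v=r^{-p}\varphi_L$. By (5), $\Delta r^{-p}\le p^2r^{-p-2}$. So for large $r$,
$$(\Delta-cr^{4k-2}\phi^2)\,v\le r^{-2}\big(p^2-m(L)+(L-cr^{4k})\phi^2\big)v\le-r^{-2}v .$$
Take $C'$ so large that $C'r^{-2}v\ge C|\mathcal E|$ on this end and $C'v\ge q$ on its inner boundary. Since $q\to0$, (14) and the maximum principle give $q\le C'v$.

As $p$ is arbitrary, $s_\perp$ decays faster than every power of $r$. Interpolation with the bounds of Step 1 on unit balls gives the same for its derivatives.

*Step 4: the component $s_0$.* Equation (12) now gives
$$\Delta s_0=Q(s_0)(ds_0,ds_0)+\mathcal E',$$
with $\mathcal E'$ rapidly decreasing. Rescale balls whose radius is a small fixed multiple of $r$ to unit size. Lemma 6 bounds all rescaled derivatives of $s_0$. We may then regard $Q(s_0)(ds_0,\cdot)$ as a $C^\infty$-bounded coefficient of a linear equation. Schauder estimates give $|\nabla^js_0|=O(r^{2-2n-j})$.

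Finally, $(A_\beta-A_\infty)^{0,1}$ differs from $-(\bar\partial e^{s_0})e^{-s_0}$ by a rapidly decreasing form. ∎

Thus $A_\beta$ is a framed instanton with the decay stated in Theorem B(2).

Suppose $\beta'$ is equivalent to $\beta$ through $e^u$. By Lemma 4(c), $e^u$ defines an isomorphism $\mathcal P_\beta\to\mathcal P_{\beta'}$. In the framings of $A_\beta$ and $A_{\beta'}$ it equals $e^{s'}e^{h\xi}e^ue^{-h\xi}e^{-s}$, which tends to $1$ by Lemma 2. By Lemma 5, $[A_\beta]$ depends only on the class of $\beta$.

We define $A_f=A_\beta$, with $\beta$ given by (4). For $f=0$ we may take $B=A_\infty$ and $s=0$. If $f_+=0$ or $f_-=0$, then (4) shows directly that $V_\beta$ is trivial.

## 5. Every framed instanton comes from a Stokes form

Let $A=A_\infty+a$ be a framed instanton. Steps 1–3 take place on the end.

**Step 1: $a_\perp$ is rapidly decreasing.** Let $\mathcal V$ consist of $E$, $K$ and the horizontal lifts of vector fields on $M$. These fields are invariant, and each $Y\in\mathcal V$ satisfies $|\nabla^jY|=O(r^{1-j})$.

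Fix $\lambda\neq0$. Let $S^p$ be the space of invariant $\mathfrak g_\lambda$-valued functions $u$ such that
$$\nabla_{Y_1}\cdots\nabla_{Y_j}u=O(r^p)\qquad\text{for all }j\ge0\text{ and }Y_i\in\mathcal V .$$
By (3), $a_\lambda(Y)\in S^0$ for each $Y\in\mathcal V$.

The space $S^p$ is preserved by each $\nabla_Y$ and by multiplication by $C^\infty(M)$. By (13), it is preserved by multiplication by $\kappa\phi$. Taking commutators, it is preserved by multiplication by $\kappa\,(Y_1\cdots Y_j\phi)$ for horizontal lifts $Y_i$.

The analytic function $\phi$ vanishes only to finite order. By compactness, finitely many of the functions $Y_1\cdots Y_j\phi$ have no common zero, so they generate the unit ideal of $C^\infty(M)$. Therefore $\kappa S^p\subset S^p$. Lemma 1 now gives $S^p\subset S^{p-2k}$. Iterating proves the claim.

**Step 2: removing $a_0(Z)$.** Write $E=\partial_t$, with $t=\log r+o(1)$. The function $a_0(Z)$ and all its $\mathcal V$-derivatives are $O(e^{-\epsilon t})$. Integrating from infinity, we solve
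$$E\gamma_0=\gamma_0\,a_0(Z),\qquad\gamma_0\to1 .$$
The solution is invariant, takes values in $G^{\mathbb C}$, and commutes with $\xi$. Moreover, $\gamma_0-1$ and all its $\mathcal V$-derivatives are $O(r^{-\epsilon})$.

Use $\tau=R(r)$ as the radial variable, so that $E=\kappa\partial_\tau$. On invariant sections, the $Z$-component of $\bar\partial_{\gamma_0\cdot A}$ is
$$\kappa(\partial_\tau-\phi\xi+b),\qquad b=\kappa^{-1}\gamma_0\,a_\perp(Z)\,\gamma_0^{-1}.$$
By Step 1, $b(\tau,x)$ is rapidly decreasing.

**Step 3: removing $b$.** Conjugation by $e^u$ removes $b$ exactly when
$$(\partial_\tau-\phi\operatorname{ad}\xi)u=\Upsilon(u)^{-1}b.\tag{15}$$
We need a rapidly decreasing $\mathfrak g^{\mathbb C}$-valued solution that is smooth across the nodal set.

Choose a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For $y\in\mathbb R$ and $\tau,\sigma\ge\tau_0\ge1$, put
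$$\mathcal K_y(\tau,\sigma)=e^{y(\tau-\sigma)}\big(\mathbf 1_{\sigma<\tau}-\chi(y\sigma)\big).$$
There are two cases.

* If $\sigma\ge\tau$, the bracket vanishes unless $y\ge-2/\sigma$. In that case $y(\tau-\sigma)\le2$.
* If $\sigma<\tau$, the bracket vanishes unless $y\le-1/\sigma$. In that case $y(\tau-\sigma)\le1-\tau/\sigma$.

So on the support, the exponential is at most $e^{3-\tau/\sigma}$. Each $y$-derivative costs at most a constant times $\sigma+\tau$. Hence, for all $j,p\ge0$,
$$|\partial_y^j\mathcal K_y(\tau,\sigma)|\le C_{j,p}\,\sigma^j(\sigma/\tau)^p,\tag{16}$$
with constants independent of $y$ and $\tau_0$.

For continuous $v$ decaying faster than every power, differentiation shows that $u(\tau)=\int_{\tau_0}^\infty\mathcal K_y(\tau,\sigma)v(\sigma)\,d\sigma$ solves $u'-yu=v$. Let $I_x$ act on $\mathfrak g_\lambda$-valued functions by this integral, with $y=\lambda\phi(x)$. Then (15) follows from
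$$u=I_x\big(\Upsilon(u)^{-1}b(\cdot,x)\big).\tag{17}$$

Take $\tau_0$ so large that $\sup_x\int_{\tau_0}^\infty|b|\,d\tau$ is small. By (16) with $j=p=0$, the right side of (17) is then a contraction of a small ball in $C_b([\tau_0,\infty),\mathfrak g^{\mathbb C})$, uniformly in $x$. By (16) with $p=0$ and the rapid decrease of $b$, this map is smooth in $(x,u)$.

The fixed point is therefore a smooth map $M\to C_b$, so all its $x$-derivatives are bounded. It follows that $\Upsilon(u)^{-1}b$ and all its $x$-derivatives decay faster than every power of $\tau$. By (16) and (17), the same holds for $u$. Equation (15) then controls the $\tau$-derivatives. Thus $u$ is rapidly decreasing.

**Step 4: the Stokes form.** Put $\gamma=e^u\gamma_0$. Then $\gamma\to1$ at infinity, and
$$\bar\partial_{\gamma\cdot A}=\bar\partial_{A_\infty}+\alpha,\qquad\alpha(Z)=0,\qquad|\alpha|=O(r^{-1-\epsilon}).$$
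Conjugating by $e^{-h\xi}$ gives $\bar\partial+\beta$, where $\beta_\lambda=e^{-\lambda h}\alpha_\lambda$. By Lemma 4(a), $\beta$ is the pullback of an integrable form on $M$. For each $x\in M$,
$$e^{\lambda R(r)\phi(x)}|\beta_\lambda(x)|_{g_M}=r|\alpha_\lambda|\longrightarrow0\qquad(r\to\infty).$$
So $\beta_\lambda(x)=0$ whenever $\lambda\phi(x)\ge0$. Thus $\beta$ is a Stokes form.

Over the end, $e^{-h\xi}\gamma$ is an equivariant holomorphic isomorphism from the bundle of $A$ to $\pi^*V_\beta$. By Lemma 4(b), the bundle of $A$ is pulled back from $X_0$. On $\mathbb C^n$, the isomorphism therefore descends to a holomorphic trivialisation of $V_\beta$.

So $A_\beta$ is defined in both cases, and the isomorphism extends over $X$ by Lemma 4(c). In the framings of $A$ and $A_\beta$ it equals $e^s\gamma$, which tends to $1$. By Lemma 5, $[A]=[A_\beta]$. This proves surjectivity in Theorem B(1).

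## 6. Injectivity and holonomy

Let $U$ be a finite-dimensional unitary representation of $G$. Let $\psi$ be an $A_\beta$-parallel section of the associated bundle. It is invariant, because its rotations are parallel and agree with it over $X_0$.

On the end put $w=e^{-h\xi}e^{-s}\psi$. Then
$$\bar\partial w+\beta w=0.\tag{18}$$
In particular $Zw=Kw=0$, so $w$ is a function on $M$. Since $e^{h\xi}w$ is bounded,
$$w_\lambda=0\quad\text{on }\{\lambda\phi\ge0\},\qquad\lambda\ne0.\tag{19}$$
It follows that every product $\beta_\lambda w_{-\lambda}$ vanishes. The weight-zero part of (18) is therefore $\bar\partial w_0=0$, so $w_0$ is constant.

By Lemma 2, $\psi\to w_0$ at infinity. Since $|\psi|$ is constant, the map $\psi\mapsto w_0$ is injective.

**Injectivity and part (3).** The same argument applies to an isomorphism $\psi$ from $A_\beta$ to $A_{\beta'}$. Here $U=\mathfrak{gl}_N(\mathbb C)$, weights are taken for $\operatorname{ad}\xi$, and
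$$w=e^{-h\xi}e^{-s'}\psi\,e^se^{h\xi},\qquad\bar\partial w+\beta'w-w\beta=0 .$$
Thus $\psi$ tends to a constant $l=w_0\in G$ that commutes with $\xi$.

By (19), the matrix $w(x)l^{-1}-1$ has only weights $\lambda$ with $\lambda\phi(x)<0$, so it is nilpotent. Hence $u=\log(wl^{-1})$ is a fixed polynomial in $wl^{-1}$ and is smooth. It takes values in $\mathfrak g^{\mathbb C}$, because $G^{\mathbb C}$ is algebraic, and it is subdominant.

Therefore $\beta'$ is equivalent to $l\beta l^{-1}$. By Lemma 3, $f'=\operatorname{Ad}_lf$. For a framed equivalence $l=1$, which proves injectivity. Conversely, changing the framing of $A_f$ by such a constant $l$ produces $A_{\operatorname{Ad}_lf}$.

**Part (4).** The holonomy group $H$ is a connected Lie subgroup of $G$, since $X$ is simply connected.

Let $G=SU(2)$. We may assume $\xi\ne0$, with weights $0,\pm\lambda$ on $\mathfrak g^{\mathbb C}$, where $\lambda>0$. If $H\ne G$, the complex adjoint bundle has a nonzero parallel section. Scale it so that $w_0=\xi$. Then (18) gives
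$$\bar\partial w_{\pm\lambda}=\pm\lambda\beta_\pm=\pm\lambda\,\bar\partial f_\pm .$$
So $w_{\pm\lambda}\mp\lambda f_\pm$ is constant on $M$. By (19), $f_\pm$ is constant on $M_\pm$, and hence $f=0$.

Now assume the second set of hypotheses, and take $\beta=e^{-f_+}\bar\partial e^{f_+}$. For any $U$ and any parallel section, (18) says that $e^{f_+}w$ is constant on $M$.

By (19), $w$ has only nonnegative weights on $M_-$. The group $\exp\mathfrak n_+$ preserves the sum of the nonnegative weight spaces. So $w$ has only nonnegative weights everywhere. Applying (19) on $M_+$ now gives $w=w_0$ there.

Since $f_+(x_+)=0$, we obtain $e^{f_+(x)}w_0=w_0$ for all $x\in M_+$. As $f_+(x)$ acts nilpotently, $f_+(x)w_0=0$. Therefore $\mathfrak n_+w_0=0$.

Because $\xi$ is regular, $w_0$ is a sum of highest weight vectors whose weights vanish on $\xi$. For semisimple $G$, a dominant weight that vanishes on the regular dominant element $\xi$ is zero. So $w_0\in U^G$.

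We have shown that $\dim U^H\le\dim U^G$ for every $U$. By the Peter–Weyl theorem, $L^2(G/\overline H)$ consists of constants, so $H$ is dense in $G$. Its Lie algebra is then an ideal of the semisimple algebra $\mathfrak g$. Hence $H$ is closed, and $H=G$. This completes the proof of Theorem B. ∎

## 7. Projective spaces

*Proof of Corollary C.* Let $x_+=[1:0:\dots:0]$. Choose an eigenfunction with parameter $k$ that is positive at $x_+$, and average it over $U(n-1)$. The result $\phi$ depends only on the distance from $x_+$, and it changes sign because it has mean zero.

Its first zero bounds a round ball $D$ in the affine chart $\mathbb C^{n-1}$. This zero is simple, by uniqueness for the radial ordinary differential equation. So $\phi<0$ just outside $\overline D$.

Consequently, any polynomial without constant term defines an element of $\mathcal A_+$: restrict it to $D$ and extend it by zero to the other components of $M_+$.

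Choose a regular $\xi$, and let $e_1,\dots,e_m$ be simple root vectors of $\mathfrak n_+$. Given linearly independent polynomials $p_1,\dots,p_m$ without constant term, put
$$f_+=\sum_ip_ie_i,\qquad f_-=0 .$$
The values of $f_+$ have the same span as the $e_i$, so they generate $\mathfrak n_+$. Theorem B gives an instanton with holonomy $G$ on either space. Its curvature growth follows from Theorem B(2), Lemma 1 and (7).

The centraliser of $\xi$ is a maximal torus, which multiplies each $e_i$ by a constant of modulus one. Theorem B(3) gives the last assertion. ∎

**Example 1: bounded curvature in complex dimension three.** On $\mathbb P^2$ take
$$\phi=(2|z_0|^2-|z_1|^2-|z_2|^2)/|z|^2 .$$
Here $k=1$, and $M_+$ is a ball in $\mathbb C^2$. The set $M_-$ is a union of projective lines, each meeting the line $\{z_0=0\}\subset M_-$. So $\mathcal A_-=0$.

Take $G=SU(2)$ and $\xi\ne0$. On both $\mathbb C^3$ and $\mathcal O_{\mathbb P^2}(-3)$, the whole of $\mathcal M$ is then the space of holomorphic functions on the ball that are smooth up to the boundary and vanish at the centre. Every nonzero such function gives an irreducible instanton with bounded curvature.

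**Example 2: rigidity.** On $\mathbb P^3$ take
$$\phi=(|z_0|^2+|z_1|^2-|z_2|^2-|z_3|^2)/|z|^2 .$$
Write a point of $M_+$ as $[u:v]$, with $u,v\in\mathbb C^2$ and $|u|>|v|$. Choose $u'\neq0$ orthogonal to $u$. The line joining $[u:v]$ to $[u':0]$ lies in $M_+$ and meets the line $\{v=0\}\subset M_+$. So $\mathcal A_+=0$, and by symmetry $\mathcal A_-=0$.

For this $\phi$, the set $\mathcal M$ is a single point for every $G$. The eigenfunction used in Corollary C for $k=1$ has the same eigenvalue and gives an infinite-dimensional family. Thus the non-abelian moduli depend on the complex geometry of the nodal domains as well as on the eigenvalue.
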